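\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\I{\mathbb I}\def\Sch{\mathcal S}\def\F{\mathcal F}
\def\e{\varepsilon}\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}

\title[Bases in $\Sch_\omega$ for arbitrary monotone weights]{Nuclearity and bases of the spaces $\Sch_\omega$ for arbitrary monotone weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be any nondecreasing function with $\log t=O(\omega(t))$. We prove that the space $\Sch_\omega$ of functions which decay, together with their Fourier transforms, faster than every power of $e^{-\omega}$ is either trivial or isomorphic to an explicit nuclear K\"othe space. In particular, it has an absolute basis. Moreover, a nontrivial $\Sch_\omega$ is isomorphic to a power series space exactly when $\omega(t+u)\le C_\e\omega(t)+\e u^2+C_\e$ for every $\e>0$.
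\end{abstract}

\maketitle

\section{Introduction}

Representing a function space as a K\"othe space reduces its nuclearity to the convergence of a series. It also provides a basis, which a nuclear Fr\'echet space need not have \cite{MZ}. Boiti, Jornet, Oliaro and Schindl \cite[Theorem 3.3]{BJOS} proved that $\Sch_\omega(\R^d)$ is nuclear when the increasing weight $\omega$ satisfies
\[
(\alpha)\ \omega(2t)=O(\omega(t)),\quad(\beta)\ \omega(t)=o(t),\quad(\gamma)\ \log t=O(\omega(t)),\quad(\delta)\ \omega(e^t)\text{ is convex}.
\]
They embedded it, by means of a Gabor frame, in a power series space on a lattice. Representations by Hermite functions had been found by Aubry \cite{A} in one variable and by Langenbruch \cite{L} for weight sequences. Debrouwere, Neyt and Vindas \cite{DNV} then removed $(\beta)$ and $(\delta)$, and showed that $(\gamma)$ cannot be omitted. Debrouwere and Neyt \cite{DN} proved that $\Sch_\omega(\R)$ is isomorphic to a power series space if $(\alpha)$ and $(\gamma)$ hold and $\omega(t)=o(t^2)$. All these results for weight functions depend on $(\alpha)$.

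Here we assume only that $\omega$ is nondecreasing and satisfies $(\gamma)$. It may have arbitrarily large jumps. The space is trivial unless $\omega(t)=o(t^2)$, and in that case we describe it completely. Normalize $\omega$ so that $\omega(t)\ge\log(e+t)$. For $x\ge0$, $b>0$ and $\lambda\ge1$, define $G_\lambda(x)$ and $Y_\lambda(x,b)>0$ by
\begin{equation}\label{GY}
G_\lambda(x)=\sup\{u\ge0:u^2\le\lambda\omega(x+u)\},\qquad
\lambda\int_0^b\frac{\omega(x+v)}{v^2+Y_\lambda(x,b)^2}\,dv=b,
\end{equation}
and put
\begin{equation}\label{h}
h_\lambda(x,b)=\begin{cases}G_\lambda(x)^2,&G_\lambda(x)\ge b,\\ b\,Y_\lambda(x,b),&G_\lambda(x)<b.\end{cases}
\end{equation}
Let $k(m)$ be the exponent of $2$ in the integer $m\neq0$. To $z=(m,i)\in\I:=\N\times\{0,1,2,3\}$ we attach the numbers
\[
x_z=x_m=\sqrt{2\pi m},\qquad b_z=b_m=2^{-k(m)}x_m .
\]
We prove in Theorem~\ref{main} that $\Sch_\omega(\R^d)$ is isomorphic to the nuclear K\"othe space
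\begin{equation}\label{Lambda}
\Lambda^d_\omega:=\Big\{c\in\C^{\I^d}:\ \sup_{z_1,\dots,z_d}|c_{z_1,\dots,z_d}|\exp\sum_{l=1}^dh_\lambda(x_{z_l},b_{z_l})<+\infty,\ \forall\lambda\ge1\Big\}.
\end{equation}

A matrix of this kind is unavoidable. Theorem~\ref{power} shows that a nontrivial $\Sch_\omega(\R^d)$ is isomorphic to a power series space if and only if
\begin{equation}\tag{W}
\forall\e>0\ \exists C>0:\qquad\omega(t+u)\le C\omega(t)+\e u^2,\qquad t,u\ge0 .
\end{equation}
This condition fails for some weights lying between $\log t$ and $\log^2t$. The closest result we know is that of \'Sliwa \cite{S}, who obtained an analogous characterization for entire functions with rapid decay on strips.

For $d\ge2$ we evaluate $\omega$ at the maximum norm. Under $(\alpha)$ all norms give the same space, so Theorem~\ref{main} contains \cite[Theorem 3.3]{BJOS} in every dimension. For the Euclidean norm with $d\ge2$ and without $(\alpha)$ we do not know whether a basis always exists. Pairs of different weights and the Roumieu case are not treated.

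The two parameters in \eqref{h} have a geometric meaning. A point $(s,\xi)$ of the phase plane has size $x=\max(|s|,|\xi|)$ and depth $b=\big||s|-|\xi|\big|$. By the uncertainty principle, a jump of $\omega$ of height $S$ at $r>x$ is felt at this point when $b(r-x)$ is of order at most $\lambda S$. This is the region behind the logarithmic term of Landau and Widom \cite{LW}, which Israel \cite{Is} studied with local cosine bases on Whitney intervals. We use a Whitney decomposition in the depth. We combine the folding of Coifman and Meyer \cite{CM}, the unipotent factorizations of \cite{DS} and Ingham's products \cite{In}, and let the filters vary with the position. This gives a system that is biorthogonal up to Gaussian errors, which we then correct.

Section~\ref{s2} contains a local uncertainty principle. The band-limited systems are built in Section~\ref{s3}, moved to the phase plane in Section~\ref{s4} and corrected in Section~\ref{s5}. The two theorems are proved in Sections~\ref{s6} and~\ref{s7}.

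\section{Weights and a local uncertainty principle}\label{s2}

The Fourier transform $\F f=\hat f$ is normalized to be unitary, with kernel $e^{-ix\xi}$. The \emph{spectrum} of $f$ is the support of $\hat f$.

\begin{Def}
A \emph{weight} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ satisfying $(\gamma)$. The Fr\'echet space $\Sch_\omega(\R^d)$ consists of the continuous $f\in L^1(\R^d)$ with
\[
\|f\|_\lambda:=\sup_x|f(x)|e^{\lambda\omega(|x|_\infty)}+\sup_\xi|\hat f(\xi)|e^{\lambda\omega(|\xi|_\infty)}<+\infty,\qquad\lambda\ge1 .
\]
\end{Def}

For the weights of \cite{BJOS} this is the space considered there \cite[Theorem 2.1]{DNV}. Replacing $\omega$ by $C(\omega+1)$, we always assume $\omega(t)\ge\log(e+t)$. Until Section~\ref{s6}, $d=1$ and $\|\cdot\|$ is the $L^2$ norm or the operator norm. The positive constants $C,c,\e$ may change from line to line. They do not depend on points or indices, and only $C$ may depend on $\lambda,\mu,\nu$.

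Write $(u\otimes v)f=\la f,v\ra u$. For $w=(s,\xi)\in\R^2$ and $S\subset\R^2$ let
\[
\gamma_w(t)=\pi^{-1/4}e^{i\xi t-(t-s)^2/2},\qquad\Gamma_S=\frac1{2\pi}\int_S\gamma_w\otimes\gamma_w\,dw .
\]
Then $\Gamma_{\R^2}=I$, $|\la\gamma_w,\gamma_{w'}\ra|=e^{-|w-w'|^2/4}$, and $\F$ rotates $w$ by a right angle.

Let $\|f\|_\mu\le1$ with $\mu\ge4$, and let $r>0$. Split $f=f_1+f_2$ with $\hat f_2=1_{(r,\infty)}\hat f$. Then $|f_2|\le Ce^{-\mu\omega(r)/2}$, and $e^{-ir\zeta}f_1(\zeta)$ is bounded and holomorphic in the lower half-plane. The Poisson inequality for its logarithm gives
\begin{equation}\label{poisson}
|f_1(s-iy)|\le C\exp\Big(ry-\frac\mu{2\pi}\int_0^\infty\frac{y\,\omega(\min(t,r))}{(t-s)^2+y^2}\,dt\Big),\qquad y>0 .
\end{equation}

\begin{Lemma}\label{corner}
For $\lambda,K\ge1$ there is $\mu$ with the following property. If $x\ge0$, $u>0$, $u^2\le\lambda\omega(x+u)$ and $|s|,|\xi|\ge x-Ku$, then
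\[
|\la f,\gamma_{(s,\xi)}\ra|\le Ce^{-Ku^2}\|f\|_\mu .
\]
In particular, $\Sch_\omega(\R)=\{0\}$ unless $\omega(t)=o(t^2)$.
\end{Lemma}

\begin{proof}
By reflection and conjugation we may assume $s,\xi\ge0$. Let $\|f\|_\mu\le1$ and $r=x+u$. The term $f_2$ contributes at most $Ce^{-\mu u^2/(2\lambda)}$. For $f_1$, move the integral to $\R-iu$. By \eqref{poisson}, the integrand at $t-iu$ is at most
\[
C\exp\big((K+2)u^2-(t-s)^2/2-\mu u^2\theta(t)/(2\lambda)\big),
\]
where $\theta(t)$ is the harmonic measure of $[r,\infty)$ at $t-iu$. If $t\ge s-4Ku$, then $\theta(t)$ is bounded below in terms of $K$, and we take $\mu$ large. Otherwise $(t-s)^2/4\ge(2K+2)u^2$. This proves the estimate. For the last assertion take $x=0$ and let $u\to\infty$ along a sequence with $u^2\le\lambda\omega(u)$.
\end{proof}

The last assertion also follows from Nazarov's inequality \cite{N}. From now on $\omega(t)=o(t^2)$, so that $G_\lambda(x)$ is finite and is $o(x)$ as $x\to\infty$.

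\begin{Lemma}\label{weights}
Write $G_\lambda=G_\lambda(x)$, $Y_\lambda=Y_\lambda(x,b)$ and $h_\lambda=h_\lambda(x,b)$.
\begin{enumerate}
\item[(a)] $\mu\omega(x+u)\le\max(u,G_\mu)^2$ for all $u\ge0$.
\item[(b)] $G_\mu(x')\ge G_\lambda$ if $|x'-x|\le KG_\lambda$ and $\mu\ge(1+K)^2\lambda$.
\item[(c)] $G_\lambda^2\ge\lambda\omega(x)$ and $h_\lambda\ge\lambda\omega(x)/2$. Also $h_\lambda$ increases with $\lambda$, and $h_{4\lambda}\ge2h_\lambda$.
\item[(d)] If $G_\nu<b$, then $Y_\mu^2\le\mu b^2/\nu$. If moreover $\nu\ge4\mu\ge16\lambda$, then
\[
\mu\omega(x+Y_\mu)\le5h_\mu,\qquad h_\lambda\le\pi\lambda\omega(x+Y_\mu).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from the definition and the monotonicity of $\omega$. For (b), test the definition of $G_\mu(x')$ with $u=(1+K)G_\lambda$.

Testing with $u=\sqrt{\lambda\omega(x)}$ gives the first bound in (c). By \eqref{GY}, $Y_\lambda^2\le\lambda\omega(x+b)$. With (a), this proves the first bound in (d). Thus $G_\lambda<b$ implies $Y_\lambda<b$, and then \eqref{GY} gives $bY_\lambda\ge\pi\lambda\omega(x)/4$. Monotonicity of $h_\lambda$ follows too. Clearly $G_{4\lambda}\ge2G_\lambda$ and $Y_{4\lambda}\ge2Y_\lambda$. In the remaining case $G_\lambda<b\le G_{4\lambda}$ we have $G_{4\lambda}\ge2Y_\lambda$, because either $2Y_\lambda\le b$ or $(2Y_\lambda)^2\le4\lambda\omega(x+2Y_\lambda)$. This proves (c).

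For the second bound in (d), restrict the integral defining $Y_\mu$ to $[Y_\mu,2Y_\mu]$. For the third, split the integral defining $Y_\lambda$ at $Y_\mu$. This gives $b\le\pi\lambda\omega(x+Y_\mu)/(2Y_\lambda)+2\lambda b/\mu$.
\end{proof}

All our indices $p$ carry a \emph{label} $(x_p,b_p)$. The label of $w=(s,\xi)$ is $x_w=\max(|s|,|\xi|)$, $b_w=\big||s|-|\xi|\big|$. We put
\[
h_\lambda(p)=h_\lambda(x_p,b_p),\qquad\rho(p,q)=b_p^2+b_q^2+(x_p-x_q)^2 .
\]
Note that $\rho(p,q)\le2\rho(p,r)+2\rho(r,q)$ and $\int e^{-\e\rho(p,w)}dw\le C$.

\begin{Def}
A family $(v_p)$ in $L^2(\R)$ is \emph{negligible} if $|\la v_p,\gamma_w\ra|\le Ce^{-\e\rho(p,w)}$. A family with $b_p>0$ is \emph{adapted} if for every $\lambda$ there are $\mu$ and $C$ such that
\begin{equation}\label{adapted}
\|v_p\|_\lambda\le Ce^{h_\mu(p)},\qquad|\la f,v_p\ra|\le Ce^{-h_\lambda(p)}\|f\|_\mu\quad(f\in\Sch_\omega(\R)).
\end{equation}
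\end{Def}

\begin{Prop}\label{coarse}
Suppose that $b_p>0$ and $|\la v_p,\gamma_w\ra|\le C\exp(C_0b_p^2-\e\rho(p,w))$, where $C_0\ge0$. Given $\nu\ge\lambda$, there is $\mu$ such that \eqref{adapted} holds whenever $G_\nu(x_p)\ge b_p$. If $C_0=0$, the family is adapted.
\end{Prop}

\begin{proof}
Drop the index $p$. Since $\Gamma_{\R^2}=I$,
\[
|v(t)|+|\hat v(t)|\le C\exp\big(C_0b^2-\e b^2-\e(|t|-x)_+^2\big).
\]
For $\mu\ge\max(\nu,\lambda/\e)$, Lemma~\ref{weights}(a) gives $\|v\|_\lambda\le C\exp(C_0b^2+\e(G_\mu^2-b^2))$. If $G_\mu\ge b$, this is at most $Ce^{(C_0+\e)h_\mu}$, and Lemma~\ref{weights}(c) absorbs the constant in the exponent. If $G_\mu<b$ and $C_0=0$, it is bounded.

Now let $u=G_\nu\ge b$ and write $2\pi\la f,v\ra=\int\la f,\gamma_w\ra\la\gamma_w,v\ra dw$. Where $\rho(p,w)\le K^2u^2$, we have $|s|,|\xi|\ge x-2Ku$, and Lemma~\ref{corner} applies. The rest of the integral is at most $C\exp(C_0u^2-\e K^2u^2/2)\|f\|$. For large $K$ we obtain $|\la f,v\ra|\le Ce^{-u^2}\|f\|_\mu$, and $u^2\ge h_\lambda$.

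Finally, let $C_0=0$, so that $\|v\|\le Ce^{-\e b^2}$. If $\nu\ge\lambda/\e^2$ and $G_\nu<b$, then $h_\lambda\le\e b^2$ by Lemma~\ref{weights}(d). This covers the remaining labels.
\end{proof}

\section{Band-limited systems adapted to $\omega$}\label{s3}

For $x\ge0$ and $b,v>0$ put $\omega_b=\min(\omega,b^2)$ and
\[
J_{x,b}(v)=\frac1b\int_v^\infty\frac{\omega_b(x+u)}{u^2}\,du,\qquad
V_{x,b}(v)=b^21_{\{v\ge b\}}+\frac{\omega_b(x+v)}{\sqrt{J_{x,b}(v)}}\,1_{\{J_{x,b}(v)\le1\}} .
\]
The function $V_{x,b}$ is nondecreasing, and $\int_0^\infty V_{x,b}(v)v^{-2}dv=3b$.

\begin{Lemma}\label{profile}
Let $\mu\ge48^2$, $G_\mu(x)<b$ and $Y_\mu(x,b)\le v\le b$. If $|x'-x|\le v$ and $b/4\le b'\le2b$, then $V_{x',b'}(2v)\ge\mu^{1/4}\omega(x+v)/7$.
\end{Lemma}

\begin{proof}
By \eqref{GY} and Lemma~\ref{weights}(a),
\[
J_{x',b'}(2v)\le\frac8b\int_{4v}^\infty\frac{\min(\omega(x+u),4b^2)}{u^2}\,du\le\frac8b\Big(\frac{2b}\mu+\frac{4b}{\sqrt\mu}\Big)\le\frac{48}{\sqrt\mu}.
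\]
Moreover $\omega_{b'}(x'+2v)\ge\omega(x+v)$, because $\omega(x+v)\le b^2/\mu$.
\end{proof}

We recall Ingham's construction. Let $V\ge0$ be nondecreasing with $\int_0^\infty V(t)t^{-2}dt=a$, and let $t_n=\inf\{t:V(t)\ge n\}$. Then $\sum_{n\ge1}1/t_n\le a$. Hence $\prod_n\sinc^2(2t/t_n)$ has spectrum in $[-4a,4a]$ and is at most $e^{1-V(|t|)}$; here $\sinc t=\sin t/t$.

Fix $\kappa=10^{-5}$, $K_0=10^{10}$ and $\delta_0=1/(384K_0)$, and put $a_k=2^{-k-3}$. Apply the construction to $\delta_0V_{x,2^{-k}x}(K_0t/x)$ and multiply by $\sinc^6(a_kt/24)$. For $k\ge1$ and $x>0$ we get an even function $\beta_{k,x}$ with spectrum in $[-a_k/2,a_k/2]$, such that $0\le\beta_{k,x}\le1=\beta_{k,x}(0)$ and
\begin{equation}\label{bump}
\beta_{k,x}(t)\le C(1+2^{-k}|t|)^{-6}\exp\big(-\delta_0V_{x,2^{-k}x}(K_0|t|/x)\big).
\end{equation}

\begin{Prop}\label{model}
For every $R>0$ there are biorthogonal Riesz bases $(g_m^R)$ and $(\tilde g_m^R)$, $m\in\Z\setminus\{0\}$, of the space of $L^2$ functions with spectrum in $[-1,1]$. They have the following properties, with all constants independent of $R$.

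Let $k=k(m)$, and let $g$ be $g_m^R$ or $\tilde g_m^R$. Then $1-2^{1-k}\le|\tau|\le1-2^{-k-2}$ on the spectrum of $g$. Also $g=g^++g^-$, where $1-2^{1-k}\le\pm\tau\le1$ on the spectrum of $g^\pm$, and:
\begin{enumerate}
\item[(i)] $|g^\pm(t)|\le C2^{-k/2}(1+2^{-k}|t-\pi m|)^{-5}$. If $|t-\pi m|\ge\kappa2^{-k}R^2$, the right-hand side may be multiplied by $\exp(-\e4^{-k}R^2)$.
\item[(ii)] If $m\ge1$ and $x_m/2\le R\le2x_m$, then $\|g_m^R-g_m^{x_m}\|+\|\tilde g_m^R-\tilde g_m^{x_m}\|\le Ce^{-\e b_m^2}$.
\item[(iii)] Given $\lambda$, the following holds for all large $\mu$. If $R=x_m$, $G_\mu(x_m)<b_m$ and $Y_\mu(x_m,b_m)\le v\le b_m$, then
\[
|g^\pm(t)|\le Ce^{-\lambda\omega(x_m+v)}\qquad\text{for }|t-\pi m|\ge x_mv/4 .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Filters.} For $k\ge1$ call the points $2^kj$, $j\in\Z$, \emph{sites}. Let $x_{k,j}$ be the point of $[R/4,4R]$ nearest to $\sqrt{2^{k+1}j_+}$, and let $\beta_{k,j}=\beta_{k,x_{k,j}}$. By Bernstein's inequality, $\int\beta_{k,j}\ge c2^k$. Define
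\[
\Theta_{k,j}(t)=\int_{-\infty}^{t-2^kj}\beta_{k,j}\Big/\int_\R\beta_{k,j},\qquad\theta_{k,j}=\Theta_{k,j}-\Theta_{k,j+1}.
\]
Then $\sum_j\theta_{k,j}=1$, and $\theta_{k,j}$ has spectrum in $[-a_k/2,a_k/2]$. The function $|\Theta_{k,j}(t)-1_{\{t>2^kj\}}|$ satisfies \eqref{bump} at $t-2^kj$, with $-5$ in place of $-6$.

For an interval $E$ with $2a_k\le|E|\le2^{2-k}$, let $A_{k,E}$ be the operator with kernel
\begin{equation}\label{kernel}
\sum_j\theta_{k,j}(t)\,\beta_{k,j}(t-t')\,\frac1{2\pi}\int_Ee^{i\tau(t-t')}d\tau .
\end{equation}
By Schur's test, $\|A_{k,E}\|\le C$. Call an interval of radius $a_k$ a \emph{window}. On the Fourier side, $A_{k,E}$ is multiplication by $1_E$ outside the windows centred at the endpoints of $E$, and it leaves $L^2$ of each of these windows invariant. Identify both windows with $(-a_k,a_k)$. Then $A_{k,E}$ acts in the left one as an operator $L_k$ independent of $E$, and in the right one as $1-L_k$.

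\emph{The bases.} Put $c_k=1-2^{-k}$ and $E_k=(c_k,c_{k+1})$ for $k\ge0$. For $k=k(m)$ let
\[
\phi^0_m(\tau)=2^{k/2}e^{-i\pi m(\tau\mp c_k)}\quad(\tau\in\pm E_k),\qquad\phi_m^0=0\text{ elsewhere}.
\]
These functions form an orthonormal basis of $L^2(-1,1)$. Consider
\[
M(L)=\begin{pmatrix}1-L^2&2L-L^3\\-L&1-L^2\end{pmatrix},\qquad\det M(L)=1,\quad M(0)=I,\quad M(1)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
For each $k\ge1$, let $T$ act on the pair $(\phi(c_k+v),\phi(-c_k+v))$, $|v|<a_k$, by $M(L_k)M(1_{\{v>0\}})^{-1}$. These windows are disjoint, and $T$ is the identity outside them. The operators $T$ and $T^{-1}$ are bounded uniformly in $R$. Set $\F g_m^R=T\phi_m^0$ and $\F\tilde g_m^R=(T^*)^{-1}\phi_m^0$. In the windows, $(T^*)^{-1}$ equals $(M(L_k)^*)^{-1}M(1_{\{v>0\}})^{-1}$.

Let $\ell_m(v)=2^{k/2}e^{-i\pi mv}$. In the windows at $\pm c_k$ we have $\phi_m^0=M(1_{\{v>0\}})(0,\ell_m)^t$. Since $e^{i\pi m2^{-k}}=-1$, in the windows at $\pm c_{k+1}$ we have $\phi_m^0=M(1_{\{v>0\}})(\ell_m',0)^t$, where $\ell_m'=e^{-i\pi m2^{-k-1}}\ell_m$. So in each window $\F g$ is a polynomial in $L_k$ or $L_{k+1}$, or in its adjoint, applied to the continuation of the exponential $\phi_m^0$.

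For $k\ge1$ let $g^\pm$ be the positive and negative frequency parts of $g$. For $k=0$ let $g^+=g$ and $g^-=0$. It follows that each nonzero $g^\pm$ has the form
\begin{equation}\label{product}
g^\pm=a\,2^{k/2}P(A)Q(B)\delta_{\pi m},\qquad|a|=\sqrt{2\pi}.
\end{equation}
Here $P,Q$ belong to a fixed finite set of polynomials of degree at most $3$, with $P(0)=Q(0)=0$ and $P(1)=Q(1)=1$. For $k\ge1$ we take $A=A_{k,\pm(c_k,1)}$ and $B=A_{k+1,\pm(c_{k-1},c_{k+1})}$. For $k=0$ we take $A=A_{1,(-c_1,1)}$ and $B=A_{1,(-1,c_1)}$. For $\tilde g_m^R$, the operators are replaced by their adjoints. The assertions on spectra follow.

\emph{Estimates.} Insert \eqref{kernel} in \eqref{product}. We get sums and integrals over chains $\pi m=t_0,t_1,\dots,t_n=t$, with $n\le6$ and one site attached to each link. The polynomial factors in \eqref{bump} give the first bound in (i). We keep them in all the estimates below.

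For a given chain, let $\Delta$ be the largest among the lengths of its links and the distances from each site to the argument of the corresponding $\theta$. Then $\Delta\ge|t-\pi m|/6$, and all sites of the chain lie within $7\Delta$ of $\pi m$. If $\Delta\ge2^{k+3}$, the chain carries the further factor
\begin{equation}\label{gain}
\exp\big(-\delta_0V_{x',b'}(K_0\Delta/(2x'))\big),\qquad x'=x_{k',j},\quad b'=2^{-k'}x',
\end{equation}
for some $k'\in\{k,k+1\}$ and some site $2^{k'}j$ within $8\Delta$ of $\pi m$.

Suppose $\Delta\ge\kappa2^{-k}R^2/6$. Then $K_0\Delta/(2x')\ge b'\ge2^{-k}R/8$, so \eqref{gain} is at most $\exp(-\e4^{-k}R^2)$. If here $\Delta<2^{k+3}$, then $2^{-k}R$ is bounded and no gain is needed. This proves (i).

In (ii), both constructions use the same functions $\beta$ at the sites in $[x_m^2/8,2x_m^2]$. Unless $b_m$ is bounded, a chain that depends on any other site has $\Delta\ge x_m^2/30$. The preceding estimate then gives (ii).

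In (iii), $\Delta\ge x_mY_\mu/24\ge2^k\mu/48\ge2^{k+3}$. If $\Delta\ge\kappa b_mx_m/6$, the gain $e^{-\e b_m^2}$ suffices, because $\omega(x_m+v)\le b_m^2/\mu$. Otherwise $v_1=24\Delta/x_m$ lies in $[v,b_m/2]$, and $|x'-x_m|\le v_1$ and $K_0\Delta/(2x')\ge2v_1$. By Lemma~\ref{profile}, \eqref{gain} is at most $\exp(-\delta_0\mu^{1/4}\omega(x_m+v)/7)$.
\end{proof}

\section{An almost biorthogonal system in $L^2(\R)$}\label{s4}

Let $U^*g(s)=\sqrt s\,g(s^2/2)1_{\{s>0\}}$, and let $U$ be its adjoint. Then $U^*U$ and $UU^*$ are both multiplication by $1_{(0,\infty)}$. For $w=(s,\xi)$ with $s\ge1$ we claim that
\begin{align}
|\F U\gamma_w(\tau)|&\le C\sqrt s\,\exp\Big(-c\min\Big(s,\frac{|\tau s-\xi|}{1+|\tau|}\Big)^2\Big),\label{chirp}\\
|\F U\gamma_w(\tau)|&\le Cs^2\min\Big(\frac{1+|\tau|}{|\xi|},\frac{1+|\xi|}{|\tau|^{3/4}}\Big).\label{tails}
\end{align}
Indeed, $\F U\gamma_w(\tau)=(2\pi)^{-1/2}\int_0^\infty\sqrt y\,\gamma_w(y)e^{-i\tau y^2/2}dy$. Let $2v$ be the minimum in \eqref{chirp}. On $[s-v,s+v]$ the function $\xi-\tau y$ has constant sign and modulus at least $2v$. Replace this segment by the other three sides of a rectangle of height $v/2$, on the side where $e^{i\xi y-i\tau y^2/2}$ decays. This gives \eqref{chirp}. For \eqref{tails}, integrate by parts once, either in $y$, or in $t=y^2/2$ on $t\ge1/|\tau|$. Where \eqref{chirp} only gives $Ce^{-cs^2}$, a weighted geometric mean with \eqref{tails} makes the bound square integrable in $\xi$ or in $\tau$.

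Let $Z=\{z\in\I:b_z\ge1\}$. The points $x_m$ with a fixed $k(m)$ have spacing comparable to $1/b_m$. Hence
\begin{equation}\label{count}
\#\{z\in Z:\ x\le x_z\le x+1,\ b_z\le B\}\le CB .
\end{equation}
For $z=(m,i)\in Z$ define
\begin{gather*}
S_m=\{(s,\xi):\ |s-x_m|\le b_m/1000,\ \ b_m/10\le s-|\xi|\le3b_m\},\\
\phi_z=\F^i\Gamma_{S_m}U^*g_m^{x_m},\qquad\psi_z=\F^i\Gamma_{S_m}U^*\tilde g_m^{x_m}.
\end{gather*}
Let $S_z$ be the image of $S_m$ under the rotation corresponding to $\F^i$.

\begin{Lemma}\label{almost}
The families $(\phi_z)$ and $(\psi_z)$ are Bessel sequences. The following assertions hold, also with the two families interchanged.
\begin{enumerate}
\item[(a)] $\|\phi_z-\F^iU^*g_m^{x_m}\|\le Ce^{-\e b_z^2}$.
\item[(b)] For each $\vartheta>0$ there is $\e>0$ with $|\la\phi_z,\gamma_w\ra|\le C\exp(\vartheta\min(b_z,b_w)^2-\e\rho(z,w))$.
\item[(c)] $|\la\phi_z,\psi_{z'}\ra-\delta_{zz'}|\le Ce^{-\e\rho(z,z')}$.
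\item[(d)] The operator $\Xi=I-\sum_z\phi_z\otimes\psi_z$ satisfies $|\la\Xi\gamma_w,\gamma_{w'}\ra|\le Ce^{-\e\rho(w,w')}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We estimate the $L^2$ norm of $w\mapsto\la U^*g,\gamma_w\ra$ outside $S_m$. On $|s-x_m|>b_m/1000$ use Proposition~\ref{model}(i). At the other points outside $S_m$, we have $|\tau s-\xi|\ge b_m/10$ on the spectrum of $g$. There we use \eqref{chirp}, \eqref{tails} and $\|\hat g\|_{L^1}\le C2^{-k/2}$. Note that $2^{-k/2}\sqrt s\le C\sqrt{b_m}$.

(b) Call $w$ \emph{near} $z$ if $\dist(w,S_z)\le b_z/1000$. In that case $b_z/11\le b_w\le4b_z$ and $|x_w-x_z|\le b_z/500$, so the trivial bound suffices. Otherwise $\dist(w,S_z)^2\ge c\rho(z,w)$, and $\|\Gamma_{S_z}\gamma_w\|\le Ce^{-\e\rho(z,w)}$.

(c) If $\dist(S_z,S_{z'})>\max(b_z,b_{z'})/1000$, then $\|\Gamma_{S_z}\Gamma_{S_{z'}}\|\le Ce^{-\e\rho(z,z')}$. Otherwise $i=i'$, the numbers $b_z$ and $b_{z'}$ are comparable, and $|x_z-x_{z'}|\le3\max(b_z,b_{z'})/1000$. By (a) and Proposition~\ref{model}(ii), we may then replace the two vectors by $U^*g_m^R$ and $U^*\tilde g_{m'}^R$, with $R=x_m$. Their product is $\delta_{mm'}-\int_{-\infty}^0g_m^R\overline{\tilde g_{m'}^R}$, and Proposition~\ref{model}(i) bounds the integral.

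The same argument bounds $|\la\phi_z,\phi_{z'}\ra|$ by $Ce^{-\e\rho(z,z')}$, plus $C(1+2^{-k}|m-m'|)^{-5}$ in the second case. Schur's test and \eqref{count} give the Bessel property.

(d) We first show that $\|\Xi\gamma_w\|\le Ce^{-\e b^2}$, where $b=b_w$. Since $\Xi$ commutes with $\F$, we may assume that $s=|\xi|+b$ and that $b$ is large. All errors in this paragraph are $O(e^{-\e b^2})$ in norm. By \eqref{chirp} and \eqref{tails}, $U\gamma_w$ is close to a function with spectrum in $\{|\tau s-\xi|\le b/2\}$. In its expansion in the basis $(g_m^s)$, only indices with $b/100\le2^{-k(m)}s\le100b$ occur. Let $\mathcal M$ be the set of such indices with $m\ge1$ and $|x_m-s|\le b/2$. The function $\gamma_w$ is close to one supported in $[s-b/4,s+b/4]$. By Proposition~\ref{model}(i) and Schur's test, the remaining coefficients therefore have $\ell^2$ norm $O(e^{-\e b^2})$. Thus $\gamma_w$ is close to
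\[
\sum_{m\in\mathcal M}\la\gamma_w,U^*\tilde g_m^s\ra U^*g_m^s .
\]
As $\#\mathcal M\le Cb^2$, part (a) and Proposition~\ref{model}(ii) allow us to replace these vectors by $\psi_{(m,0)}$ and $\phi_{(m,0)}$. The point $w$ is near no other $z$, so the other terms of $\sum_z\la\gamma_w,\psi_z\ra\phi_z$ add up to $O(e^{-\e b^2})$.

The same estimate holds for $\Xi^*$. On the other hand, (b) and \eqref{count} give
\[
|\la\Xi\gamma_w,\gamma_{w'}\ra|\le C\exp\big(b_w^2+b_{w'}^2-\e\rho(w,w')\big).
\]
A weighted geometric mean of the three bounds proves (d).
\end{proof}

\begin{Prop}\label{atoms}
The families $(\phi_z)$ and $(\psi_z)$ are adapted.
\end{Prop}

\begin{proof}
By symmetry it is enough to consider $\phi_z$ with $z=(m,0)$. Write $x=x_m$, $b=b_m$, $k=k(m)$ and $g=g_m^x$. Given $\lambda$, choose $\mu\ge4\lambda$ as in Proposition~\ref{model}(iii) for $20\pi\lambda$. Then choose $\nu\ge4\mu$ large. By Proposition~\ref{coarse} and Lemma~\ref{almost}(b), we may assume $G_\nu(x)<b$. Put
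\[
Y=Y_\mu(x,b),\qquad y=Y_\lambda(x,b),\qquad\sigma=h_\lambda(z)=by .
\]
By Lemma~\ref{weights}, $y\le Y\le b/2$ and $x\le e^{2\sigma}$. Also $\sigma/b^2$ is as small as we wish, and $\omega(x+v)\le\max(v,b)^2/\nu$.

\emph{The norm.} On $[-x,x]$, both $\phi_z$ and $\hat\phi_z$ are $O(x^2)$. For $|t|\ge x$ the shape of $S_m$ gives the bound $C\exp(-\e b^2-\e(|t|-x)^2)$ for both functions, with the exception of $\phi_z$ on $[x,x+b/100]$. On that interval, $\phi_z-U^*g$ has $L^2$ norm $O(e^{-\e b^2})$ and derivative $O(x^C)$. So it is $O(x^Ce^{-\e b^2})$ pointwise. Proposition~\ref{model}(iii) bounds $U^*g(x+v)$ for $v\ge Y$. Altogether,
\[
\|\phi_z\|_\lambda\le Cx^Ce^{\lambda\omega(x+Y)}\le Ce^{Ch_\mu(z)}
\]
by Lemma~\ref{weights}(d). Lemma~\ref{weights}(c) gives the first bound in \eqref{adapted}.

\emph{The functional.} By Lemma~\ref{almost}(a) and conjugation, it suffices to estimate
\[
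\int_0^\infty f(s)\sqrt s\,\overline{g^+(s^2/2)}\,ds
\]
for $\|f\|_{\mu'}\le1$, with $\mu'$ large. By Proposition~\ref{model}(iii) and Lemma~\ref{weights}(d),
\begin{equation}\label{small}
|g^+(t)|\le Ce^{-20\sigma}\qquad\text{for }|t-x^2/2|\ge xY/4 .
\end{equation}
This disposes of $|s-x|\ge Y$. On $[x-Y,x+Y]$ split $f$ as in \eqref{poisson}, with $r=x+b$. The part $f_2$ is $O(e^{-20\sigma})$.

For $f_1$, replace the segment by the other three sides of the rectangle of height $y$ below it. At $\zeta=s-iy'$, the last factor of the integrand is $\overline{g^+(\bar\zeta^2/2)}$. The function $e^{-i(1-2^{1-k})t}g^+(t)$ is bounded in the upper half-plane. Together with \eqref{poisson}, this bounds the integrand by
\[
C\sqrt x\exp\big(y'(x+b-s+2^{1-k}s)\big)\le C\sqrt x\,e^{6\sigma}.
\]
On the vertical sides, the real part of $\bar\zeta^2/2$ lies in one of the half-lines in \eqref{small}. That half-line has harmonic measure at least $1/2$, so we gain a factor $e^{-10\sigma}$. On the lower side,
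\[
\int_0^b\frac{y\,\omega(x+v)}{(v+x-s)^2+y^2}\,dv\ge\frac y3\int_0^b\frac{\omega(x+v)}{v^2+Y^2}\,dv=\frac\sigma{3\mu},
\]
so \eqref{poisson} gives the same gain when $\mu'\ge60\pi\mu$. The integral is therefore $O(x^{3/2}e^{-4\sigma})=O(e^{-\sigma})$.
\end{proof}

\section{Correction to a biorthogonal system}\label{s5}

Inverting the Gram matrix by a Neumann series would not preserve Gaussian decay. We first cut $L^2(\R)$ into finite-dimensional shells, and invert only inside each shell.

\begin{Prop}\label{exact}
There are numbers $b_0>1$ and $\ell_0\geq1$ and a biorthogonal system $(e_n,f_n)_{n\in\mathbb J}$ in $L^2(\R)$ as follows. The set $\mathbb J$ consists of the $z\in Z$ with $b_z\ge b_0$ and of additional indices with $b_n=1$. Put $\phi_n=\psi_n=0$ for the latter. Then:
\begin{enumerate}
\item[(a)] $(e_n-\phi_n)$ and $(f_n-\psi_n)$ are negligible;
\item[(b)] $\sum_{x_n<j}e_n\otimes f_n\to I$ strongly as $j\to\infty$ in $\ell_0\N$;
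\item[(c)] $\#\{n:x_n<j\}=2j^2/\pi+O(\log j)$ as $j\to\infty$ in $\ell_0\N$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $X=Z\sqcup\R^2$, with counting measure on $Z$ and Lebesgue measure on $\R^2$. For a small $\vartheta>0$ put
\[
\phi_w=e^{\vartheta b_w^2}\Xi\gamma_w,\qquad\psi_w=(2\pi)^{-1}e^{-\vartheta b_w^2}\gamma_w .
\]
Both families are negligible. By Lemma~\ref{almost}, $(\phi_p)_{p\in X}$ and $(\psi_p)_{p\in X}$ are bounded Bessel families, and
\begin{equation}\label{resolution}
I=\int_X\phi_p\otimes\psi_p\,dp,\qquad|\la\phi_p,\psi_q\ra-\delta_{pq}|\le Ce^{-\e\rho(p,q)} .
\end{equation}
Here $\delta_{pq}=1$ if $p=q\in Z$, and $\delta_{pq}=0$ otherwise.

Let $\chi_j(p)=1_{\{x_p<j\}}$, and let $\eta_j(p)=\exp(-\e b_p^2-\e(x_p-j)^2)$, with $\e$ varying as usual. By \eqref{count}, $\int\eta_j\le C$. Call uniformly bounded operators $A_j$ \emph{cuts} if
\begin{equation}\label{cut}
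\|A_j\phi_p-\chi_j(p)\phi_p\|+\|A_j^*\psi_p-\chi_j(p)\psi_p\|\le C\eta_j(p).
\end{equation}
By \eqref{resolution}, the operators $H_j=\int\chi_j(p)\phi_p\otimes\psi_p\,dp$, $j\ge0$, are cuts. We estimate only the first term of \eqref{cut} below, since the second is symmetric. We also use the following fact. If $\Pi$ is a Riesz projection of $A$ for a contour of bounded length that surrounds $1$ but not $0$, on which the resolvent is bounded, then
\begin{equation}\label{eigen}
\|\Pi v-av\|\le C\|Av-av\|,\qquad a\in\{0,1\}.
\end{equation}

\emph{Step 1: idempotent cuts.} The operator $N_j=H_j-H_j^2$ satisfies $\|N_j\phi_p\|\le C\eta_j(p)$. By \eqref{resolution} its trace norm is bounded uniformly in $j$, and hence so is the sum of the moduli of its eigenvalues. Choose $r_j\in[1/16,1/8]$ at distance at least $c$ from all these moduli. Then $|\det(I-N_j/\zeta)|\ge c$ for $|\zeta|=r_j$. The inequality
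\[
\|(I-N)^{-1}\|\,|\det(I-N)|\le e^{\tr|N|}
\]
for trace class $N$ \cite[Chapter V, Theorem 5.1]{GK} bounds the resolvent of $N_j$ on that circle. Since
\[
(\zeta-H_j)(1-\zeta-H_j)=\zeta(1-\zeta)-N_j,
\]
the resolvent of $H_j$ is uniformly bounded on the component of $|\zeta(1-\zeta)|=r_j$ around $1$. Let $F_j$ be the corresponding Riesz projection. By \eqref{eigen} the $F_j$ are cuts, and $F_0=0$.

For $j<j'$ write $(I-F_{j'})F_j=\int(I-F_{j'})\phi_p\otimes F_j^*\psi_p\,dp$, and split the integral at $x_p=(j+j')/2$. The reverse product is treated in the same way. We obtain, for a fixed $\e_0>0$,
\begin{equation}\label{nearly}
\|F_{j'}F_j-F_j\|+\|F_jF_{j'}-F_j\|\le Ce^{-2\e_0(j'-j)^2}.
\end{equation}

\emph{Step 2: nested cuts.} Take $\ell_0$ large, and call the numbers $2^n\ell_0$, $n\ge0$, \emph{scales}. For a scale $\ell_*$ put $P_0=0$ and $P_{\ell_*}=F_{\ell_*}$. We insert midpoints successively. If $j$ is an odd multiple of the scale $\ell$, put
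\begin{equation}\label{insert}
D=P_{j+\ell}-P_{j-\ell},\qquad P_j=P_{j-\ell}+\Pi(DF_jD),
\end{equation}
where $\Pi$ denotes the Riesz projection for the circle $|\zeta-1|=1/2$. We claim that
\begin{equation}\label{close}
\|P_j-F_j\|\le e^{-\e_0\ell^2}\qquad\text{if $j$ is a multiple of the scale $\ell$.}
\end{equation}
Assume this at the scale $2\ell$. By \eqref{nearly}, $DF_jD$ is within $Ce^{-2\e_0\ell^2}$ of $F_j-F_{j-\ell}$, and is idempotent up to an error of the same order. So \eqref{insert} is well defined and $\|P_j-F_j\|\le Ce^{-2\e_0\ell^2}$. For large $\ell_0$ this proves \eqref{close}. By construction,
\[
P_jP_{j'}=P_{j'}P_j=P_j\qquad(j\le j').
\]
Each insertion is a Lipschitz function of $P_{j\pm\ell}$. Doubling $\ell_*$ therefore changes $P_j$ by at most $\ell_*^Ce^{-\e_0\ell_*^2}$. Letting $\ell_*\to\infty$, we obtain nested idempotents $P_j$, $j\in\ell_0\N_0$, that satisfy \eqref{insert} and \eqref{close}.

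We show that they are cuts. Fix $p$, and let $d_\ell$ be the supremum of $\|P_j\phi_p-\chi_j(p)\phi_p\|$ over the multiples $j$ of $\ell$. By \eqref{close}, and by \eqref{insert} and \eqref{eigen},
\[
d_\ell\le C\big(e^{-\e_0\ell^2}+e^{-\e b_p^2}\big),\qquad d_\ell\le C\big(d_{2\ell}+e^{-\e b_p^2}\big).
\]
Use the first inequality at the least scale $\ell\ge b_p$, and the second at the $O(\log(2+b_p))$ smaller scales. This gives $d_{\ell_0}\le Ce^{-\e b_p^2}$.

Next let $u=|x_p-j|\ge8\ell_0$. Choose a scale $\ell\in(u/8,u/4]$, and a multiple $j'$ of $\ell$ between $j$ and $x_p$ with $|j'-j|\le\ell$. Nestedness and \eqref{close} give
\[
\|P_j\phi_p-\chi_j(p)\phi_p\|\le C\|P_{j'}\phi_p-\chi_{j'}(p)\phi_p\|\le Ce^{-\e u^2}.
\]
The geometric mean of the two estimates is \eqref{cut}. In particular $P_j\to I$ strongly, because the $\phi_p$ span a dense subspace.

\emph{Step 3: a basis in each shell.} Put $D_j=P_{j+\ell_0}-P_j$ and
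\[
Z_j=\{z\in Z:\ j\le x_z<j+\ell_0,\ b_z\ge b_0\}.
\]
Apply \eqref{cut} to $\phi_z$ and to $\psi_{z'}$, and take the geometric mean. With \eqref{resolution}, this gives
\[
\la D_j\phi_z,\psi_{z'}\ra=\delta_{zz'}+O\big(e^{-\e(b_z^2+b_{z'}^2)}\big),\qquad z,z'\in Z_j .
\]
For large $b_0$, the Neumann series and \eqref{count} show that this matrix has an inverse of the same form. Let $e_z=D_j\phi_z$ for $z\in Z_j$, and let $(f_z)$ be the biorthogonal system in the span of the $D_j^*\psi_{z'}$. Then
\[
f_z=D_j^*\psi_z+\sum_{z'\in Z_j}O\big(e^{-\e(b_z^2+b_{z'}^2)}\big)D_j^*\psi_{z'} .
\]
The idempotents $D_j^0=D_j-\sum_{Z_j}e_z\otimes f_z$ are uniformly bounded, and $D_j^0\phi_z=0=(D_j^0)^*\psi_z$ for $z\in Z_j$. For every other $p$, we have $\|D_j\phi_p\|+\|D_j^*\psi_p\|\le C\eta_j(p)$. Hence
\[
\|D_j^0\phi_p\|+\|(D_j^0)^*\psi_p\|\le C\eta_j(p)\qquad\text{for all }p\in X .
\]
So $D_j^0$ has bounded trace norm, and therefore bounded rank. Choose an orthonormal basis $(e_n)$ of its range. Put $f_n=(D_j^0)^*e_n$, and give these indices the label $(j,1)$. Now $P_j=\sum_{x_n<j}e_n\otimes f_n$, which proves (b).

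For $z\in Z_j$, the number $\la e_z-\phi_z,\psi_p\ra=\la\phi_z,D_j^*\psi_p-\psi_p\ra$ is $O(e^{-\e b_z^2})$. It is also $O(\eta_j(p)+e^{-\e\rho(z,p)})$. The same holds for $\la\phi_p,f_z-\psi_z\ra$. Together with the estimate for $D_j^0$, we get for all $n\in\mathbb J$
\[
|\la e_n-\phi_n,\psi_p\ra|+|\la\phi_p,f_n-\psi_n\ra|\le Ce^{-\e\rho(n,p)} .
\]
Expanding by \eqref{resolution} and using Lemma~\ref{almost}(b), we obtain (a).

\emph{Step 4: counting.} For a trace class operator $Q$ we have $\tr Q=\int\la Q\phi_p,\psi_p\ra dp$. Hence the number in (c) is
\[
\tr P_j=\int\chi_j(p)\la\phi_p,\psi_p\ra\,dp+O(1).
\]
Let $\Pi_j$ be multiplication by $1_{(-j,j)}$, and let $\hat\Pi_j=\F^{-1}\Pi_j\F$. The product $\Pi_j\hat\Pi_j$ is of trace class, with trace $2j^2/\pi$. It remains to integrate
\[
\big|\la\hat\Pi_j\phi_p,\Pi_j\psi_p\ra-\chi_j(p)\la\phi_p,\psi_p\ra\big| .
\]
If $p\in\R^2$, or if $p\in Z$ and $|x_p-j|\ge b_p/10$, this is $O(\eta_j(p))$ by localization in the phase plane. For the other $p\in Z$, Lemma~\ref{almost}(a), Proposition~\ref{model}(i) and the shape of $S_p$ bound it by
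\[
C(1+b_p|x_p-j|)^{-2}+Ce^{-\e b_p^2}.
\]
These terms add up to $O(1)$ for each value of $k(m)$, and only $O(\log j)$ values occur.
\end{proof}

\section{Nuclearity of $\Sch_\omega(\R^d)$}\label{s6}

\begin{Th}\label{main}
Let $\omega$ be a weight and $d\ge1$. If $\omega(t)=o(t^2)$, then $\Sch_\omega(\R^d)$ is isomorphic to the K\"othe space $\Lambda_\omega^d$ of \eqref{Lambda}. In particular, it is nuclear and has an absolute basis. Otherwise $\Sch_\omega(\R^d)=\{0\}$.
\end{Th}

\begin{proof}
Pairing $f\in\Sch_\omega(\R^d)$ with $L^2$ functions in all variables but one gives an element $g$ of $\Sch_\omega(\R)$. By the Cauchy--Schwarz inequality and Parseval's formula, $\|g\|_\mu$ is at most $C\|f\|_{\mu+d}$ times the product of their $L^2$ norms. The last assertion therefore follows from Lemma~\ref{corner}.

Let $\omega(t)=o(t^2)$. By Lemma~\ref{weights}(c), for large $\lambda$,
\begin{equation}\label{GP}
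\sum_ne^{h_\lambda(n)-h_{4\lambda}(n)}\le\sum_n(e+x_n)^{-\lambda/2}<+\infty,
\end{equation}
whether $n$ runs over $\I$ or over $\mathbb J$. So $\Lambda_\omega^d$ is nuclear by the Grothendieck--Pietsch criterion \cite[Proposition 28.16]{MV}.

The families $(e_n)$ and $(f_n)$ are adapted, by Propositions~\ref{coarse}, \ref{atoms} and~\ref{exact}(a). They are also bounded in $L^2$. Consequently
\[
\|e_{n_1}\otimes\dots\otimes e_{n_d}\|_\lambda\le Ce^{\sum_lh_\mu(n_l)},\qquad
|\la f,f_{n_1}\otimes\dots\otimes f_{n_d}\ra|\le Ce^{-\max_lh_\lambda(n_l)}\|f\|_\mu,
\]
where $\otimes$ now denotes the tensor product of functions. By Lemma~\ref{weights}(c), the maximum may be replaced by the sum. With \eqref{GP}, this shows that analysis and synthesis are continuous between $\Sch_\omega(\R^d)$ and the space \eqref{Lambda} indexed by $\mathbb J^d$. They are mutually inverse, by biorthogonality and Proposition~\ref{exact}(b).

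It remains to replace $\mathbb J$ by $\I$. Call an index \emph{shallow} if $b<\max(b_0,\sqrt{\log(e+x)})$. The other indices of $\I$ and $\mathbb J$ coincide. The set $\I$ has $2j^2/\pi+O(1)$ indices with $x_z<j$. By Proposition~\ref{exact}(c), the counting functions of the two shallow sets thus differ by $O(\log j)$ at $j\in\ell_0\N$. For large $j$ and $1\le u\le j$, the interval $[j,j+u]$ contains at least $cu\sqrt{\log j}$ shallow indices of $\I$. To see this, fix $k(m)$ so that $2^{-k(m)}j$ is about $\sqrt{\log j}/8$.

Hence a bijection between the shallow sets that preserves the order of the $x$'s moves each $x$ by $O(\sqrt{\log(e+x)})$. For shallow indices and $\lambda\ge b_0^2$, we have $h_\lambda=G_\lambda(x)^2\ge\log(e+x)$. By Lemma~\ref{weights}(b), this bijection makes the two K\"othe matrices equivalent.
\end{proof}

\section{Representation of $\Sch_\omega(\R^d)$ as a power series space}\label{s7}

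Recall that a Fr\'echet space has property $(\Omega)$ if its dual seminorms satisfy
\[
\forall p\ \exists q\ \forall\lambda\ \exists C>0,\ \vartheta\in(0,1):\qquad\|y\|_q^*\le C(\|y\|_p^*)^{1-\vartheta}(\|y\|_\lambda^*)^\vartheta .
\]
This is an isomorphic invariant, and every power series space has it \cite[Lemma 29.11]{MV}.

\begin{Th}\label{power}
Let $\omega$ be a weight with $\omega(t)=o(t^2)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Sch_\omega(\R^d)$ is isomorphic to a power series space;
\item[(b)] $\Sch_\omega(\R^d)$ has property $(\Omega)$;
\item[(c)] $\omega$ satisfies $\mathrm{(W)}$;
\item[(d)] $\Sch_\omega(\R^d)$ is isomorphic to
\[
\Big\{c\in\C^{\Z^{2d}}:\ \sup_\sigma|c_\sigma|e^{\lambda\omega(\sqrt{2\pi}\,|\sigma|_\infty)}<+\infty,\ \forall\lambda\ge1\Big\}.
\]
\end{enumerate}
\end{Th}

\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear.

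(b)$\Rightarrow$(c). Apply $(\Omega)$ to the coordinate functionals of $\Lambda_\omega^d$ at $(z,\dots,z)$. We find $q$ such that $h_\lambda(z)\le C_\lambda h_q(z)$ for all $\lambda$ and $z$. If $b_z\le1$, then $h_\lambda(z)=G_\lambda(x_z)^2$, and the corresponding points $x_z$ have bounded gaps. By Lemma~\ref{weights}(b), after increasing $q$,
\[
G_\lambda(x)\le C_\lambda G_q(x)\qquad\text{for all }x\ge0,\ \lambda\ge1 .
\]
Let $\lambda\ge q$ and $u=G_\lambda(x)$, where $x$ is so large that $u\le x$. Put $v=G_q(x-u)$. By Lemma~\ref{weights}(b), $u\le G_{4\lambda}(x-u)\le Cv$. Moreover
\[
v^2\le q\omega(x-u+v)\le\lambda\omega(x+v),
\]
so $v\le u$ by the definition of $u$. Therefore $v^2\le q\omega(x)$, and $G_\lambda(x)^2\le C\omega(x)$. Lemma~\ref{weights}(a) now gives $\lambda\omega(x+t)\le t^2+C\omega(x)$, which is (W).

(c)$\Rightarrow$(d). Insert (W), with $\e=1/(2\lambda)$, in both formulas \eqref{GY}. This gives $h_\lambda(x,b)\le C_\lambda\omega(x)$. By Lemma~\ref{weights}(c), $\Lambda_\omega^d$ is then the power series space with exponents $\omega(\max_lx_{z_l})$. The number of indices with $\max_lx_{z_l}\le r$ is $(2r^2/\pi)^d+O(r^{2d-1})$. So is the number of $\sigma$ with $\sqrt{2\pi}|\sigma|_\infty\le r$. An order-preserving bijection therefore changes these radii by $O(1)$, and $\omega(t+C)=O(\omega(t))$ by (W).
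\end{proof}

Condition (W) holds if $\omega$ satisfies $(\alpha)$ and $\omega(t)=o(t^2)$. It also holds under $(\beta)$ and $(\delta)$, since $\omega$ is then eventually Lipschitz. It fails for the weight given by
\[
\omega(t)=2^{2^{n+1}}\qquad\text{for }\ 2^{2^n}\le\log t<2^{2^{n+1}},
\]
which lies between $\log t$ and $\log^2t$ for large $t$. It still fails if the jumps are replaced by linear pieces of length one. For these weights $\Sch_\omega(\R^d)$ is nuclear and has a basis, but is not isomorphic to any power series space.

\begin{thebibliography}{99}
\bibitem{A} J.-M. Aubry, \emph{Ultrarapidly decreasing ultradifferentiable functions, Wigner distributions and density matrices}, J. London Math. Soc. \textbf{78} (2008), 392--406.
\bibitem{BJOS} C. Boiti, D. Jornet, A. Oliaro, G. Schindl, \emph{Nuclearity of rapidly decreasing ultradifferentiable functions and time-frequency analysis}, arXiv:1906.05171.
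\bibitem{CM} R. R. Coifman, Y. Meyer, \emph{Remarques sur l'analyse de Fourier \`a fen\^etre}, C. R. Acad. Sci. Paris S\'er. I \textbf{312} (1991), 259--261.
\bibitem{DS} I. Daubechies, W. Sweldens, \emph{Factoring wavelet transforms into lifting steps}, J. Fourier Anal. Appl. \textbf{4} (1998), 247--269.
\bibitem{DN} A. Debrouwere, L. Neyt, \emph{Sequence space representations of Beurling-Bj\"orck spaces via Gabor frames and Wilson bases}, arXiv:2508.05565.
\bibitem{DNV} A. Debrouwere, L. Neyt, J. Vindas, \emph{Characterization of nuclearity for Beurling-Bj\"orck spaces}, arXiv:1908.10886.
\bibitem{GK} I. C. Gohberg, M. G. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., Providence, 1969.
\bibitem{In} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. \textbf{9} (1934), 29--32.
\bibitem{Is} A. Israel, \emph{The eigenvalue distribution of time-frequency localization operators}, arXiv:1502.04404.
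\bibitem{LW} H. J. Landau, H. Widom, \emph{Eigenvalue distribution of time and frequency limiting}, J. Math. Anal. Appl. \textbf{77} (1980), 469--481.
\bibitem{L} M. Langenbruch, \emph{Hermite functions and weighted spaces of generalized functions}, Manuscripta Math. \textbf{119} (2006), 269--285.
\bibitem{MV} R. Meise, D. Vogt, \emph{Introduction to functional analysis}, Clarendon Press, Oxford, 1997.
\bibitem{MZ} B. S. Mityagin, N. M. Zobin, \emph{Contre-exemple \`a l'existence d'une base dans un espace de Fr\'echet nucl\'eaire}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974).
\bibitem{N} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. \textbf{5} (1994), 663--717.
\bibitem{S} W. \'Sliwa, \emph{Kolmogorov widths and power series representations for entire functions with rapid decay on strips}, arXiv:2612.45074.
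\end{thebibliography}

\end{document}
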